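\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\tw}[1]{{}^{X}\!#1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\title[Minimal orbits and torsors]{Minimal orbits and torsors over Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Florence and Gille, a torsor under an algebraic group over a
field $k$ is trivial as soon as it is trivial over $k(\!(t)\!)$. We give a short
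proof, valid for every field and every group scheme of finite type. It rests on
orbits of minimal dimension and on a factorization of unipotent matrices. It uses
neither residues nor the theory of reductive, pseudo-reductive or wound groups.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Fix a field $k$ and an algebraic $k$--group $G$, not necessarily smooth,
connected or affine. The aim of this note is to give a simple proof of the
following theorem of Florence and Gille \cite[Th.~1.1 and 5.4]{FG}.

\begin{theorem}[see Theorem \ref{thm_main}]\label{thm_intro}
A $G$--torsor $X$ over $k$ which has a $k(\!(t)\!)$--point has a $k$--point.
More generally, two $G$--torsors which become isomorphic over $k(\!(t)\!)$ are
isomorphic over $k$.
\end{theorem}

The proof gives the more precise equality
\[
X\bigl(k(\!(t)\!)\bigr)=X\bigl(k[[t]]\bigr)\cdot G\bigl(k[t,t^{-1}]\bigr).
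\]

The reductive case of the theorem goes back to Bruhat and Tits (see
\cite[\S 1]{FG}), and in characteristic zero it holds for all homogeneous spaces
\cite{F}. The main difficulty lies with imperfect fields. Florence and Gille
attach an index and a residue to a loop, which settles the case of wound groups.
They then find a split solvable subgroup $R$ such that every $k(\!(t)\!)$--point
of $X/R$ is integral. This step relies on the theory of pseudo-parabolic
subgroups, notably on \cite[C.1.6, C.3.8]{CGP}. The theorem also follows, after
passing to the largest smooth subgroup, from the work of Bouthier,
\v{C}esnavi\v{c}ius and Scavia on the Grothendieck--Serre question \cite{BCS}.
That work uses purity theorems and the structure of pseudo-reductive groups, and
it yields Birkhoff, Cartan and Iwasawa decompositions as well.

We keep from \cite{FG} the idea of looking for a subgroup $H$ such that the
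$k(\!(t)\!)$--points of $X/H$ are integral. However, we do not identify $H$ and we
do not ask it to be split. It suffices that $H$ be smooth, connected and
trigonalizable, and a dimension argument produces such a subgroup. The key
observation is that integrality of points, when required simultaneously of a
$G$--variety and of its twist by $X$, passes to an orbit of minimal dimension
(\S\ref{sec_orbits}). Applied to a flag variety, this gives a trigonalizable
stabilizer; applied to a Weil restriction, it gives a smooth one
(\S\ref{sec_stab}). A computation with triangular matrices finishes the proof
(\S\ref{sec_torsors}).

Several of the tools are borrowed. Looking at a smallest orbit in a flag variety
is a classical method of Borel, and for $k$ perfect and $X=G$, Proposition
\ref{prop_subgroup} follows from a theorem of Borel and Tits \cite[8.2]{BoT}.
The use of a Weil restriction to cut down a non-smooth subgroup comes from the
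proof of Gabber's compactification theorem \cite[Th.~5.2]{GGMB}. The
factorization in Lemma \ref{lem_unip} is the unipotent case of Birkhoff's
factorization. We do not treat the results of \cite{FG} over base rings, nor the
question raised there about homogeneous spaces.

\section{Orbits}\label{sec_orbits}

\subsection{Notations and conventions}
We put $O=k[[t]]$ and $K=k(\!(t)\!)$. An \emph{algebraic $k$--group} is a
$k$--group scheme of finite type, and a \emph{variety} is a quasi-projective
$k$--scheme, possibly non-reduced. Subgroups and stabilizers are
scheme-theoretic. Quotients and torsors are taken for the fppf topology. Groups
act on the right on torsors and on the left on $G$--varieties.

We write $B_n\subset \GL_n$ for the group of upper triangular matrices and $U_n$
for the kernel of the diagonal map $B_n\to\GG_m^n$. A $k$--group is
\emph{trigonalizable} if it is isomorphic to a $k$--subgroup of some $B_n$.
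We shall use the following general facts.

\begin{itemize}
\item[(A)] If $H$ is a subgroup of $G$, then $G/H$ is a variety of dimension
$\dim G-\dim H$ \cite[\S\S 2.7, 5.2]{Br}. If $W$ is a $G$--variety and
$w\in W(k)$, then $G/G_w\to W$ is an immersion \cite[III.3.5.2]{DG}; this
subscheme is the \emph{orbit} of $w$.

\item[(B)] Let $k'/k$ be a finite field extension. Descent from $k'$ to $k$ is
effective for quasi-projective schemes, and both descent and the Weil
restriction $R_{k'/k}$ preserve quasi-projectivity (\cite[VIII.7.7]{SGA1},
\cite[A.5.8]{CGP}).

\item[(C)] The group $G$ has an affine normal subgroup $N$ such that $G/N$ is
proper \cite[Th.~2]{Br}. Every subgroup of an affine algebraic group is the
stabilizer of a line in some finite dimensional representation
\cite[II.2.3.5]{DG}.

\item[(D)] A smooth connected affine $k$--group contains a $k$--torus which is
maximal over $\kbar$, and such a torus maps onto every quotient of the group
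which is a torus \cite[18.2, 11.14]{Bo}.
\end{itemize}

Let $X$ be a $G$--torsor over $k$. The \emph{twist} of a $G$--variety $W$ is the
contracted product $\tw{W}=X\wedge^G W$; for instance $\tw{(G/H)}=X/H$. A point
of $X$ over a field $L\supset k$ gives an isomorphism
\begin{equation}\label{eq_twist}
W_L\xrightarrow{\ \sim\ }(\tw{W})_L ,
\end{equation}
functorial in $W$. Taking $L$ finite over $k$, we see from (B) that $\tw{W}$ is a
variety, and that twisting preserves immersions and proper morphisms.

\subsection{Admissible varieties}
\emph{Until the end of \S\ref{sec_stab}, we fix a $G$--torsor $X$ such that
$X(K)\neq\emptyset$.} As in \cite[\S 5.1]{FG}, a variety $V$ is called
\emph{$k$--pseudo-complete} if the inclusion $V(O)\subset V(K)$ is an equality.

\begin{definition}
A $G$--variety $W$ is \emph{admissible} if $W(k)\ne\emptyset$ and if both $W$ and
$\tw{W}$ are $k$--pseudo-complete.
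\end{definition}

By the valuative criterion, a $G$--variety with a $k$--point is admissible if it
is proper, or more generally if it has a proper $G$--morphism to an admissible
$G$--variety.

\begin{lemma}\label{lem_orbit}
Let $W$ be an admissible $G$--variety. Among the orbits of the points of $W(k)$,
let $\Omega$ be one of minimal dimension. Then $\Omega$ is admissible.
\end{lemma}

\begin{proof}
Let $Z=\overline{\Omega}\setminus\Omega$ be the boundary of $\Omega$ in $W$, and
let $Z'$ be the boundary of $\tw{\Omega}$ in $\tw{W}$. These are closed subsets,
whose formation commutes with field extensions.

The set $Z(\kbar)$ is stable under $G(\kbar)$, and $\dim Z<\dim\Omega$. By
minimality, $Z(k)=\emptyset$. A $K$--point of $Z$ would extend to an $O$--point
of $W$ and specialize to a $k$--point of $Z$, so $Z(K)=\emptyset$. The
isomorphism \eqref{eq_twist} for $L=K$ carries $Z_K$ onto $Z'_K$. Hence
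$Z'(K)=\emptyset$, and in particular $Z'(k)=\emptyset$.

Now a $K$--point of $\Omega$ extends to an $O$--point of $W$. Since
$Z(k)=\emptyset$, this $O$--point lies in the open subscheme $W\setminus Z$, in
which $\Omega$ is closed. As $O\to K$ is injective, it lies in $\Omega$. The same
argument, with $Z'$ in place of $Z$, applies to $\tw{\Omega}\subset\tw{W}$.
\end{proof}

\section{Stabilizers}\label{sec_stab}

\subsection{Flags}

\begin{lemma}\label{lem_flags}
There is a proper $G$--variety $F$ such that $F(k)\neq\emptyset$ and the
stabilizer of every point of $F(k)$ is trigonalizable.
\end{lemma}

\begin{proof}
If $G$ is affine, take the variety of complete flags in a faithful
representation. In general, choose $N$ as in (C) and a faithful representation
$V$ of $N$. Let $F$ be the bundle of complete flags of the $G$--equivariant
vector bundle $\mathcal V=G\wedge^N V$ over $G/N$. It is projective and has a
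$k$--point above the origin. A point of $F(k)$ is a complete flag in the fiber
$\mathcal V_a$ at some $a\in (G/N)(k)$, and its stabilizer is the subgroup of
$G_a=N$ preserving this flag. It remains to note that $N$ acts faithfully on
$\mathcal V_a$, since over $\kbar$ this representation is conjugate to $V$ by an
element of $G(\kbar)$.
\end{proof}

\subsection{Smooth stabilizers}

\begin{lemma}\label{lem_smooth}
Let $H$ be a subgroup of $G$ such that $\Omega=G/H$ is admissible. There is an
admissible $G$--variety $W$, with a $G$--morphism $W\to\Omega$, such that for
every $w\in W(k)$ either $\dim G_w<\dim H$ or $G_w$ is smooth.
\end{lemma}

\begin{proof}
The smooth group $(H_{\kbar})_{\mathrm{red}}$ descends to a subgroup
$H'\subset H_{k'}$ for some finite extension $k'/k$. Put $\Omega'=G_{k'}/H'$. The
projection $\pi:\Omega'\to\Omega_{k'}$ is finite, because it is fppf locally
trivial with finite fiber $H_{k'}/H'$. Define
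\[
W=\Omega\times_{R_{k'/k}(\Omega_{k'})}R_{k'/k}(\Omega').
\]
This is a variety by (B), and for every $k$--scheme $T$ we have
\[
W(T)=\bigl\{(\omega,\omega')\in\Omega(T)\times\Omega'(T_{k'})
\ \bigm|\ \pi(\omega')=\omega_{k'}\bigr\}.
\]
The group $G$ acts diagonally on $W$, the projection to $\Omega$ is equivariant,
and the two origins define a point of $W(k)$.

\smallskip
\noindent\emph{Admissibility.} Let $(\omega,\omega')\in W(K)$. Then
$\omega\in\Omega(O)$, so $\omega'$ is a $k'(\!(t)\!)$--point of $\Omega'$ lying
above a $k'[[t]]$--point of $\Omega_{k'}$. Since $\pi$ is finite, $\omega'$ is
defined over $k'[[t]]=O\otimes_k k'$. Thus $W(K)=W(O)$. The twist $\tw{W}$ is
given by the same fiber product, with $\pi$ replaced by the finite morphism
$X_{k'}/H'\to (X/H)_{k'}$. Indeed, the map
$(x,\omega,\omega')\mapsto(x\omega,x\omega')$ induces a morphism from $\tw{W}$ to
that fiber product, and it is an isomorphism over any field where $X$ has a
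point. So the same argument gives $\tw{W}(K)=\tw{W}(O)$.

\smallskip
\noindent\emph{Stabilizers.} Let $w=(\omega,\omega')\in W(k)$, and let
$M\subset G_{k'}$ be the stabilizer of $\omega'\in\Omega'(k')$. Over $\kbar$ it
is conjugate to $H'$, so it is smooth of dimension $\dim H$. For $T=G_w$, the
tautological point of $G(T)$ fixes $w$, so its image in $G(T_{k'})$ fixes
$\omega'$. In other words $(G_w)_{k'}\subset M$. If the dimensions are equal,
then $(G_w)_{k'}$ contains the identity component $M^0$, because $M^0$ is reduced
and irreducible. In that case $(G_w)_{k'}$ is open in $M$, and $G_w$ is smooth.
\end{proof}

\begin{proposition}\label{prop_subgroup}
There is a smooth connected trigonalizable subgroup $H\subset G$ such that $G/H$
and $X/H$ are $k$--pseudo-complete.
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma \ref{lem_flags}. Consider the subgroups $J\subset G$ which
fix a point of $F(k)$ and for which $G/J$ is admissible. They are trigonalizable,
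and there is at least one, by Lemma \ref{lem_orbit} applied to $F$. Choose such a
$J$ of minimal dimension, and let $W\to G/J$ be given by Lemma \ref{lem_smooth}.

By Lemma \ref{lem_orbit}, there is a point $w\in W(k)$ such that $G/G_w$ is
admissible. The group $G_w$ fixes the image of $w$ under $W\to G/J\to F$. Hence
$\dim G_w\geq\dim J$ by minimality, and so $G_w$ is smooth. We take $H=G_w^0$.
Since $G/H\to G/G_w$ is finite, $G/H$ is admissible.
\end{proof}

\begin{remark}
If $k$ is perfect, Lemma \ref{lem_smooth} is not needed: one can take
$H=(J_{\mathrm{red}})^0$ for any $J$ as above.
\end{remark}

\section{Torsors}\label{sec_torsors}

\subsection{The unipotent case}

\begin{lemma}\label{lem_unip}
Let $U$ be a $k$--subgroup of $U_n$ and let $E$ be a $U$--torsor over $O$. Then
$E(K)=E(O)\cdot U(k[t^{-1}])$.
\end{lemma}

\begin{proof}
By (C), $U$ is the stabilizer of a line $kv$ in a representation $V$ of $U_n$.
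A unipotent group has no non-trivial character, so $U$ is the stabilizer of the
vector $v$. Since $H^1(O,\GG_a)=0$, the $U_n$--torsor $E\wedge^U U_n$ is trivial,
so $E$ embeds $U$--equivariantly in $U_{n,O}$. The morphism $e\mapsto ev$ on $E$
is $U$--invariant, hence descends to a vector $v'\in V\otimes_k O$, and
\[
E=\{g\in U_{n,O}\mid gv=v'\}.
\]

Let $e\in E(K)$. We can write $e=bc$ with $b\in U_n(O)$, $c\in U_n(k[t^{-1}])$
and $c\equiv 1$ modulo $t^{-1}$. Indeed, since $K=O\oplus t^{-1}k[t^{-1}]$, the
equations
\[
b_{ij}+c_{ij}=e_{ij}-\sum_{i<l<j}b_{il}\,c_{lj}\qquad (i<j)
\]
can be solved by induction on $j-i$. The vector $cv=b^{-1}v'$ has its coordinates
in $k[t^{-1}]\cap O=k$. Setting $t^{-1}=0$, we find that it equals $v$. Thus
$cv=v$ and $bv=v'$, that is, $c\in U(k[t^{-1}])$ and $b\in E(O)$.
\end{proof}

\subsection{The trigonalizable case}
Let $H$ be a smooth connected $k$--subgroup of $B_n$, and put $U=H\cap U_n$. The
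quotient $H/U$ is a smooth connected subgroup of $\GG_m^n$, hence a split torus.
By (D), some $k$--torus $S\subset H$ maps onto $H/U$. The group $S\cap U$ is
trivial, being both unipotent and of multiplicative type. Therefore
$S\cong H/U$ is split and $H=U\rtimes S$.

\begin{proposition}\label{prop_trig}
Let $E$ be an $H$--torsor over $O$. Every $e\in E(K)$ can be written
$e=b\,c\,\mu(t)$ with $b\in E(O)$, $c\in U(k[t^{-1}])$ and $\mu:\GG_m\to S$ a
cocharacter.
\end{proposition}

\begin{proof}
The $S$--torsor $E/U$ has a section $z$ over $O$, since $S$ is split and $O$ is
local. The image of $e$ in $(E/U)(K)$ is $zs$ for some $s\in S(K)$. As
$K^\times=O^\times\cdot t^{\mathbb Z}$, we may change $z$ so that $s=\mu(t)$ for a
cocharacter $\mu$. The fiber of $E\to E/U$ above $z$ is a $U$--torsor over $O$,
and $e\,\mu(t)^{-1}$ is a $K$--point of it. We conclude by Lemma \ref{lem_unip}.
\end{proof}

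\subsection{The general case}

\begin{theorem}\label{thm_main}
Let $G$ be an algebraic $k$--group.
\begin{enumerate}
\item For every $G$--torsor $X$ over $k$, we have
$X(K)=X(O)\cdot G(k[t,t^{-1}])$. In particular, $X(K)\ne\emptyset$ implies
$X(k)\neq\emptyset$.
\item Extension of scalars defines an injection
$H^1(k,G)\hookrightarrow H^1(K,G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $x\in X(K)$, and choose $H=U\rtimes S$ as in Proposition
\ref{prop_subgroup}. The image of $x$ in $(X/H)(K)$ extends to a morphism
$\Spec O\to X/H$. Then $E=X\times_{X/H}\Spec O$ is an $H$--torsor over $O$, and
$x$ defines a $K$--point of $E$. Applying Proposition \ref{prop_trig} and
projecting to $X$, we get
\begin{equation}\label{eq_dec}
x=b\,c\,\mu(t)\quad\text{with}\quad b\in X(O),\quad c\in U(k[t^{-1}]),\quad
\mu:\GG_m\to S.
\end{equation}
The value of $b$ at $t=0$ is a $k$--point of $X$.

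\smallskip
\noindent(2) Let $X_1$ and $X_2$ be $G$--torsors which are isomorphic over $K$.
The sheaf $\Aut_G(X_1)$ is the twist by $X_1$ of $G$ acting on itself by
conjugation, so it is an algebraic $k$--group. The sheaf $\Isom_G(X_1,X_2)$ is a
torsor under this group and has a $K$--point. By (1), it has a $k$--point.
\end{proof}

\section{An application and an example}

\subsection{Gabber's criterion}
The decomposition \eqref{eq_dec} also reduces the following criterion of Gabber
(see \cite[\S\S 3.3, 6.1]{FG}) to a theorem of Tits on unipotent groups, which
was not used above.

\begin{corollary}
We have $G(K)=G(O)$ if and only if $G$ contains neither $\GG_a$ nor $\GG_m$.
\end{corollary}

\begin{proof}
If $G$ contains one of these two groups, then the point $t^{-1}$ of that closed
subgroup is not in $G(O)$. Assume that it contains neither, and apply
\eqref{eq_dec} with $X=G$. Then $S=1$, so $U=H$ is a smooth connected unipotent
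group which does not contain $\GG_a$. In characteristic zero, $U$ is trivial. In
characteristic $p>0$, Tits' theorem \cite[B.2.1, B.3.2]{CGP} says that every
$k$--morphism from the affine line to such a group is constant. In both cases
$c\in U(k)$, whence $x\in G(O)$.
\end{proof}

\subsection{The role of smoothness}
Lemma \ref{lem_unip} holds for non-smooth groups, but a generically trivial torsor
over $O$ under a non-smooth trigonalizable group need not be trivial. The
following example is taken from \cite[\S 7.2]{FG}. Suppose that $k$ has
characteristic $p>0$ and that $a\in k\setminus k^p$. In $\GG_a\rtimes\GG_m$, with
coordinates $(y,z)$, the equation $y^p+az^p=a$ defines a trigonalizable subgroup,
and $y^p+az^p=at^p$ defines a torsor under it over $O$. This torsor has the
$K$--point $(0,t)$, while its special fiber has no $k$--point. This is why the
proof needs Lemma \ref{lem_smooth} in addition to the flag variety.

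\end{document}
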